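# Existence and Uniform Large Deviations for McKean–Vlasov Stochastic Fractional $(\alpha,p)$-Laplacian Equations Driven by Noise of Infinite Trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct probabilistically strong solutions of McKean–Vlasov stochastic fractional $(\alpha,p)$-Laplacian equations on $\mathbb T^d$, with $p>2$ and any $d$, driven by additive Gaussian noise of *infinite trace*. Space-time white noise is covered when $d=1$ and $1/p<\alpha<1/2+1/p$. The equation is degenerate, quasilinear and *scaling critical*, and its solutions have infinite energy. Nevertheless, neither renormalization nor smallness is needed. We identify the exact roughness exponent, show that the solutions remain *non-Gaussian* at small scales, and prove that our range of noises is optimal when $\alpha p<2$. We also establish the Freidlin–Wentzell and Dembo–Zeitouni uniform large deviation principles (LDPs), with no relation between the noise intensity and the ultraviolet cutoff. The proofs combine a De Giorgi estimate in Cameron–Martin directions, Gaussian isoperimetry, and a decomposition of the solution by restarting times. The solutions are subsequential limits, and their uniqueness is left open.

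## 1 Introduction

### 1.1 Background of uniform large deviation principles

Uniform LDPs are the starting point for the small-noise analysis of exit times and invariant measures [9, 10, 23]. The basic example is a gradient flow perturbed by thermal noise, which is white in space and time. For degenerate quasilinear equations, existence and LDPs have mostly been obtained within the variational theory [16, 19]. That theory applies Itô's formula to the squared norm of the state space, so the covariance of the noise must have finite trace there. For equations of $p$-Laplace type the state space is $L^2$, and thermal noise is excluded.

### 1.2 McKean–Vlasov stochastic fractional $(\alpha,p)$-Laplacian equations with rough noise

Let $\alpha\in(0,1)$, $p>2$, $\beta>0$, $\epsilon\in(0,1]$ and $J(s)=|s|^{p-2}s$. On $[0,T]\times\mathbb T^d$ we study
$$
d\psi+\big(\mathfrak L\psi+\beta J(\psi)\big)dt=F(t,\psi,\mathcal L_{\psi(t)})\,dt+\sqrt\epsilon\,dW,\qquad \psi(0)=\psi_0. \tag{1.1}
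$$
Here $\mathcal L_{\psi(t)}$ is the law of $\psi(t)$, and
$$
\mathfrak L\psi(x)=\mathrm{P.V.}\int_{\mathbb R^d}J\big(\psi(x)-\psi(x+y)\big)\mathcal K(y)\,dy,\qquad \mathcal K(y)\asymp|y|^{-d-\alpha p}.
$$
The $k$-th Fourier mode of the Wiener process $W$ has variance $q_k\asymp\langle k\rangle^{2\kappa-d}$, where $\langle k\rangle=1+|k|$ and $0<\kappa\le d/2$. Thus $\sum_kq_k=\infty$. The choice $q_k\equiv1$ is space-time white noise.

Two exponents govern the problem:
$$
H=\alpha-\frac{2\kappa}{p},\qquad z=2(H+\kappa)=2\alpha+\frac{2\kappa(p-2)}p=\alpha p-(p-2)H. \tag{1.2}
$$
Our basic assumption is
$$
H>0\quad\text{and}\quad z<2. \tag{1.3}
$$
For any $d,\alpha,p$, it holds on a nonempty interval of values of $\kappa$. For white noise in $d=1$ it reads $1/p<\alpha<1/2+1/p$.

### 1.3 Background and recent results of (1.1)

*Case 1: rough noise and other principal parts.* Semilinear equations are treated in [1, 13], and their LDPs in [5, 14]. A priori bounds for uniformly parabolic quasilinear equations are proved in [21, 22], and for porous media equations in [24]. These works concern *subcritical* regimes. Porous media equations with white noise in $d=1$ are accessible to variational methods in a negative Sobolev space [8]. Beyond subcriticality, there are stationary solutions of Burgers-type equations with a Gaussian invariant measure [11], and convex integration solutions of fluid equations [15].

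*Case 2: $p>2$ and noise of finite trace.* Well-posedness of fractional $p$-Laplace equations with superlinear noise is proved in [25]. Wang, Chen and Wang [26] proved well-posedness and both uniform LDPs for the McKean–Vlasov equation on $\mathbb R^d$. Their paper is the starting point of this one.

*Case 3: $p>2$ and noise of infinite trace.* We know of no earlier existence result. The closest work concerns the equilibrium long-range lattice chain with exponent $p<2$. There Coquille, Dario and Le Ny [6] obtained a lower bound on fluctuations with the exponent $\alpha-1/p$, using a Gaussian mixture representation that is unavailable for $p>2$.

### 1.4 Motivations

We ask how rough the noise in (1.1) can be, and whether the large deviation theory survives. The question is not perturbative. On $\mathbb R^d$, with homogeneous kernel and noise and $\beta=F=0$, the equation is formally invariant under
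$$\psi\mapsto\ell^{-H}\psi(\ell^zt,\ell x).$$
So the nonlinearity is equally strong at every scale, and there is no Gaussian process to expand around.

### 1.5 Main results

Let $\mathbb H=L^2(\mathbb T^d)$ with norm $\|\cdot\|$, and set
$$
\mathbb V=W^{\alpha,p}(\mathbb T^d),\qquad \mathfrak h=L^2(0,T;\mathbb H),\qquad \mathbb X=C([0,T];W^{-1,2}(\mathbb T^d))\cap\mathfrak h .
$$
Let $S_n^\epsilon(\psi_0,f)$ be the solution of (1.1) with $F$ replaced by $f\in\mathfrak h$ and $W$ truncated to the modes $|k|\le n$. Conditions **A** and **B** are stated in Section 2.1.

**Theorem 1.1** (Existence of strong solutions). *Assume **A**, **B** and (1.3). Every sequence of cutoffs $n\to\infty$ has a subsequence along which, almost surely, $S^\epsilon_n(\psi_0,f)$ converges in $\mathbb X$ for all $(\psi_0,f)\in\mathbb H\times\mathfrak h$. Call any such limit $S^\epsilon$ a* limit flow. *It is order preserving and satisfies*
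$$
\|S^\epsilon(\psi_0,f)(t)-S^\epsilon(\psi_0',f')(t)\|\le\|\psi_0-\psi_0'\|+\int_0^t\|f-f'\|\,ds. \tag{1.4}
$$
*For each limit flow and each $\psi_0\in\mathbb H$, exactly one progressively measurable $\psi^\epsilon\in L^2(\Omega;\mathfrak h)$ satisfies*
$$\psi^\epsilon=S^\epsilon\big(\psi_0,F(\cdot,\psi^\epsilon,\mathcal L_{\psi^\epsilon})\big).$$
*This process is adapted to $W$ and solves (1.1) in the sense of Definition 2.1. It is the limit in $L^2(\Omega;\mathbb X)$, along the same subsequence, of the solutions of (1.1) with truncated noise.*

**Theorem 1.2** (Exact roughness and non-Gaussianity). *Assume **A** and (1.3), and let $v=S^\epsilon(0,0)$ for a limit flow. There are $c,C>0$ such that the following hold for $t\in(0,T]$.*

*(i) For $1\le m\le p$ and $|y|\le ct^{1/z}$,*
$$c|y|^H\le\|v(t,\cdot+y)-v(t)\|_{L^m(\Omega\times\mathbb T^d)}\le C|y|^H.$$

*(ii) We have*
$$\mathbf E\|v(t)\|^2\ge ct^{2H/z},\qquad \mathbf E\int_{\mathbb T^d}\exp\big(c|t^{-H/z}v(t,x)|^{z/\alpha}\big)dx\le C,$$
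*where $z/\alpha>2$. No Fourier coefficient of $v(t)$ is Gaussian. If $x$ is uniformly distributed and independent of $W$, no limit law of $t^{-H/z}v(t,x)$ as $t\to0$ is Gaussian.*

*(iii) Almost surely, none of the paths $S^\epsilon(\psi_0,f)$ belongs to $L^p(0,T;\mathbb V)$.*

**Theorem 1.3** (Optimality). *Assume **A**. If $H<0$, or if $H=0$ and $\alpha p<2$, then $\|S_n^\epsilon(0,0)\|_{L^p((0,T)\times\mathbb T^d)}\to\infty$ in probability.*

When $\alpha p<2$, the inequality $H>0$ implies $z<2$. In that case (1.3) is therefore exactly the range in which the approximations have limits in $L^p((0,T)\times\mathbb T^d)$.

In the next two theorems, $\psi^\epsilon$ may be the solution given by an arbitrary limit flow, chosen separately for each $\epsilon$. It may also be the solution with an arbitrary cutoff $n(\epsilon)\to\infty$.

**Theorem 1.4** (Freidlin–Wentzell uniform LDP). *Assume **A**, **B** and (1.3). Then $\psi^\epsilon$ satisfies the Freidlin–Wentzell uniform LDP in $\mathbb X$ over every bounded subset of $\mathbb H$, with the good rate function (4.2).*

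**Theorem 1.5** (Dembo–Zeitouni uniform LDP). *Under the same assumptions, $\psi^\epsilon$ satisfies the Dembo–Zeitouni uniform LDP in $\mathbb X$ over every weakly compact subset of $\mathbb H$, in particular over closed balls.*

We do not prove that different subsequences give the same limit flow. Theorems 1.2, 1.4 and 1.5 hold for all of them, and the rate function is always the same. The case $H>0$, $z\ge2$ is not treated. Our domain is a torus, our noise is additive and $F$ is Lipschitz, so the theorems of [26] are not special cases of ours.

### 1.6 Difficulties and methods

- *No energy estimate.* The energy of the approximations diverges, so we estimate only *differences* of solutions. A De Giorgi iteration bounds in $L^\infty$ the response to a Cameron–Martin shift. The solution started from zero is odd in the noise, so its median vanishes, and Gaussian isoperimetry yields pointwise moments. Combining such sensitivity estimates with concentration is an idea of Otto and Weber [22], who used it for a uniformly parabolic subcritical equation.

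- *No regularity theory.* The coefficients of the linearized operator degenerate and oscillate at all scales. We write the solution as a telescoping sum of solutions restarted from zero at different times. Each difference in this sum has finite energy, and the sum gives the sharp exponent $H$.

- *Singular drift.* Tested against a smooth function, jumps of length about $\delta$ contribute order $\delta^{1-H-2\kappa}$ in absolute value. For white noise this diverges. Oddness and isoperimetry reveal a cancellation that leaves order $\delta^{1-z/2}$.

- *No pathwise uniqueness.* We obtain strong solutions by compactness on Wiener space, following the strategy of [7, 20]. Our criterion uses finite shifts instead of Malliavin derivatives, because only finite differences see the coercivity of $\mathfrak L$. The LDPs follow from the isoperimetric approach to Gaussian large deviations [17].

### 1.7 Outline of the paper

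Section 2 proves Theorem 1.1. Section 3 proves Theorems 1.2 and 1.3. Section 4 proves the uniform LDPs.

## 2 Existence of solutions of (1.1)

### 2.1 Conditions and variational settings

Write $\|\cdot\|_m$ for the norm of $L^m(\mathbb T^d)$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let
$$e_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x),\qquad k\in\mathbb Z^d,$$
which is an orthonormal basis of $\mathbb H$. Let $\Pi_n$ be the projection onto the modes $|k|\le n$.

Let $\Omega$ be the canonical space of independent Brownian motions $(B_k)_{k\in\mathbb Z^d}$ on $[0,T]$, with its completed filtration. Put $Qe_k=q_ke_k$, $W=\sum_k\sqrt{q_k}\,e_kB_k$ and $W_n=\Pi_nW$. For $u\in\mathfrak h$, let $\omega\oplus u$ be the Cameron–Martin shift with coordinates $\omega_k(t)+\int_0^t\langle u,e_k\rangle ds$.

**Condition A.** The kernel $\mathcal K$ is even and measurable. For some $K\ge1$ and $\kappa\in(0,d/2]$,
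$$
K^{-1}\le |y|^{d+\alpha p}\mathcal K(y)\le K,\qquad K^{-1}\le\langle k\rangle^{d-2\kappa}q_k\le K .
$$

By the Sobolev embedding, $Q^{1/2}$ is bounded from $\mathbb H$ to $L^r(\mathbb T^d)$, where $r=d/\kappa\in[2,\infty)$.

**Condition B.** The map $F:[0,T]\times\mathbb H\times\mathcal P_2(\mathbb H)\to\mathbb H$ is Borel, $\|F(t,0,\delta_0)\|\le L$, and
$$
\|F(t,\psi,\mu)-F(t,\chi,\nu)\|\le L\big(\|\psi-\chi\|+d_2(\mu,\nu)\big),
$$
where $d_2$ is the $L^2$-Wasserstein distance.

To treat both monotone terms together, let $Z$ be the disjoint union of $\mathbb T^d\times\mathbb R^d$ and $\mathbb T^d$. Define a measure $\mathfrak m$, an operator $D$ and a weight $\zeta$ as follows.

- On the first component, $d\mathfrak m=\frac12\mathcal K(y)\,dx\,dy$, $\;D\psi=\psi(x+y)-\psi(x)$ and $\zeta=1\wedge|y|$.
- On the second, $d\mathfrak m=\beta\,dx$, $\;D\psi=\psi(x)$ and $\zeta=1$.

We norm $\mathbb V$ by $\|\psi\|_{\mathbb V}=\|D\psi\|_{L^p(\mathfrak m)}$. The operator $\mathbf A=\mathfrak L+\beta J:\mathbb V\to\mathbb V^*$ is given by
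$$\langle\mathbf A\psi,\varphi\rangle=\int_ZJ(D\psi)D\varphi\,d\mathfrak m.$$

For $\delta\in(0,1)$, let $Z_\delta$ be the part of the first component where $|y|<\delta$, and put $Z_1=Z$. Define
$$
R_\delta(\psi,\varphi;s,t)=\int_s^t\!\!\int_{Z_\delta}J(D\psi)D\varphi\,d\mathfrak m\,d\sigma,\qquad
\langle\mathbf A^\delta\psi,\varphi\rangle=\int_{Z\setminus Z_\delta}J(D\psi)D\varphi\,d\mathfrak m,
$$
$$
b_\delta(\psi)=\int_{Z_\delta}|D\psi|^{p-2}\zeta^2\,d\mathfrak m,\qquad \Gamma(\psi)=\int_0^Tb_1(\psi(t))^{p/(p-2)}dt .
$$
Since $\mathfrak m(Z\setminus Z_\delta)<\infty$, the term $\langle\mathbf A^\delta\psi,\varphi\rangle$ is continuous in $\psi\in L^{p-1}$ for bounded $\varphi$. The following definition interprets the principal value in (1.1) literally, with no counterterm.

**Definition 2.1.** An adapted process $\psi\in L^2(\Omega;\mathfrak h)$, with paths in $\mathbb X\cap L^\infty(0,T;\mathbb H)\cap L^p((0,T)\times\mathbb T^d)$, is a *solution* of (1.1) if for every $\varphi\in C^1(\mathbb T^d)$,
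$$
\sup_{t\le T}\Big|\langle\psi(t)-\psi_0,\varphi\rangle+\int_0^t\langle\mathbf A^\delta\psi-F(s,\psi,\mathcal L_{\psi(s)}),\varphi\rangle ds-\sqrt\epsilon\langle W(t),\varphi\rangle\Big|\to0
$$
in probability as $\delta\to0$.

### 2.2 Algebraic and functional inequalities

For $a,b\in\mathbb R$, the quantity $J(a+b)-J(a)$ has the sign of $b$, and
$$
|J(a+b)-J(a)|\asymp(|a|^{p-2}+|b|^{p-2})|b|. \tag{2.1}
$$
We use the standard bound $\|\psi(\cdot+y)-\psi\|_p\le C|y|^\alpha\|\psi\|_{\mathbb V}$. We also use the Gagliardo–Nirenberg inequality [4]: for $0<\vartheta<1$ and $m<\infty$,
$$
\|\psi\|_m\le C\|\psi\|_{\mathbb V}^\vartheta\|\psi\|^{1-\vartheta}\quad\text{if}\quad\frac1m=\vartheta\Big(\frac1p-\frac\alpha d\Big)+\frac{1-\vartheta}2. \tag{2.2}
$$

**Lemma 2.2** (Gaussian isoperimetry [2, 3]). *Let $\mathbf P$ be a centered Radon Gaussian measure, $\mathcal B_\rho$ its Cameron–Martin ball of radius $\rho$, and $\mathcal N$ the standard normal distribution function. If $G,G'$ are Borel sets and $G'$ is disjoint from $G+\mathcal B_\rho$, then*
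$$\mathbf P(G')\le1-\mathcal N\big(\mathcal N^{-1}(\mathbf P(G))+\rho\big).$$
*This is at most $e^{-\rho^2/2}$ if $\mathbf P(G)\ge\frac12$, and at most $e^{-(\rho-1)^2/2}$ if $\mathbf P(G)\ge\frac14$ and $\rho\ge1$.*

In particular, if $X\ge0$ satisfies $X(\omega\oplus u)\le X(\omega)+C(1+\|u\|_{\mathfrak h})$, then
$$
\mathbf P(X\le M)\ge\eta>0\quad\Longrightarrow\quad\mathbf EX^p\le C(M,\eta). \tag{2.3}
$$

### 2.3 Differences of solutions of the truncated equations

For every $\omega$, the truncated equation
$$
\psi(t)+\int_0^t\mathbf A\psi\,ds=\psi_0+\int_0^tf\,ds+\sqrt\epsilon\,W_n(t) \tag{2.4}
$$
has a unique solution $S_n^\epsilon(\omega;\psi_0,f)\in C([0,T];\mathbb H)\cap L^p(0,T;\mathbb V)$. This follows from the monotone method [18] applied to $\psi-\sqrt\epsilon W_n$. The solution is measurable in $\omega$ and non-anticipating. For $\epsilon=0$ we write $S^0(\psi_0,f)$. By uniqueness, $S_n^\epsilon(\omega;0,0)$ is odd in $\omega$, and
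$$
S_n^\epsilon(\omega\oplus u;\psi_0,f)=S_n^\epsilon(\omega;\psi_0,f+\sqrt\epsilon\,Q^{1/2}\Pi_nu). \tag{2.5}
$$

In this subsection, $\psi$ and $\psi'$ solve the truncated equation on $[s,t]$ with the same $n,\epsilon,\omega$ and with forces $f,f'$. Put
$$
w=\psi'-\psi,\qquad g=f'-f,\qquad\mathcal E=\|w(s)\|+\int_s^t\|g\|\,d\sigma .
$$
All constants are independent of $n$, $\epsilon$ and $\omega$.

**Lemma 2.3** (Contraction and dissipation).

*(i) For $2\le m<\infty$, $\;\|w(t)\|_m\le\|w(s)\|_m+\int_s^t\|g\|_m\,d\sigma$. If $w(s)\le0$ and $g\le0$, then $w\le0$.*

*(ii) $\sup_{[s,t]}\|w\|^2+\int_s^t\|w\|_{\mathbb V}^p\,d\sigma\le C\mathcal E^2$.*

*(iii) For $\varphi\in C^1$ and $\delta\in(0,1]$, the difference $\mathcal R=R_\delta(\psi',\varphi;s,t)-R_\delta(\psi,\varphi;s,t)$ satisfies*
$$
|\mathcal R|\le C\mathcal E\Big(\int_s^t\!\!\int_{Z_\delta}|D\psi|^{p-2}|D\varphi|^2d\mathfrak m\,d\sigma+\mathcal E^{\frac{2(p-2)}p}(t-s)^{\frac2p}\|D\varphi\|^2_{L^p(Z_\delta)}\Big)^{1/2}, \tag{2.6}
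$$
*and consequently*
$$
|\mathcal R|\le C\|\varphi\|_{C^1}\mathcal E(1+\mathcal E)\Big(\int_s^tb_\delta(\psi)\,d\sigma+(t-s)^{\frac2p}\delta^{2-2\alpha}\Big)^{1/2}. \tag{2.7}
$$

*Proof.* The noise cancels, so $\partial_tw+\mathbf A\psi'-\mathbf A\psi=g$. Let $\theta$ be Lipschitz and nondecreasing with $\theta(0)=0$. Then $D\theta(w)$ has the sign of $Dw$, so $\langle\mathbf A\psi'-\mathbf A\psi,\theta(w)\rangle\ge0$. Testing with truncations of $|w|^{m-2}w$, and with $w_+$, gives (i).

Testing with $w$ and using (2.1) gives
$$
\int_s^t\!\!\int_Z(|D\psi|^{p-2}+|Dw|^{p-2})|Dw|^2d\mathfrak m\,d\sigma\le C\mathcal E^2,
$$
which proves (ii). For (2.6), use (2.1), then the Cauchy–Schwarz inequality with the weight $|D\psi|^{p-2}+|Dw|^{p-2}$, then Hölder's inequality on the term containing $|Dw|^{p-2}$. Finally, $|D\varphi|\le C\|\varphi\|_{C^1}\zeta$ and $\|\zeta\|_{L^p(Z_\delta)}\le C\delta^{1-\alpha}$, which gives (2.7). ∎

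**Lemma 2.4** (De Giorgi estimate). *Let $H>0$, $w(s)=0$, $\tau=t-s$ and $N=\|g\|_{L^2(s,t;L^r)}$. Then*
$$\|w(t)\|_\infty\le CN^{2\alpha/z}\tau^{H/z}.$$

*Proof.* For $\lambda>0$, put
$$w_\lambda=(w-\lambda)_+,\qquad E(\lambda)=\sup_{[s,t]}\|w_\lambda\|^2+\int_s^t\|w_\lambda\|_{\mathbb V}^p\,d\sigma .$$
The function $Dw_\lambda$ has the sign of $Dw$, and $|Dw_\lambda|\le|Dw|$. Testing with $w_\lambda$ and using (2.1) therefore gives
$$
E(\lambda)\le CN\|w_\lambda\|_{L^2(s,t;L^{r'})},\qquad r'=\frac r{r-1}. \tag{2.8}
$$
By Lemma 2.3(i), $\|w\|_r\le N\tau^{1/2}$. Since $w_\lambda\le\lambda^{2-r}|w|^{r-1}$, we obtain the initial bound
$$
E(\lambda)\le C\lambda^{2-r}(N^2\tau)^{r/2}. \tag{2.9}
$$

Let $\eta=(\alpha p-2\kappa)/d>0$ and $\nu=p/2+1+\eta$. The exponents $m=\nu r'$ and $\vartheta=p/(2\nu)$ satisfy the relation in (2.2), because $2/r'=2-2\kappa/d$. Hence
$$
\int_s^t\|w_\lambda\|_{\nu r'}^{2\nu}\,d\sigma\le C\int_s^t\|w_\lambda\|_{\mathbb V}^p\|w_\lambda\|^{2+2\eta}d\sigma\le CE(\lambda)^{2+\eta}.
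$$
For $\lambda'>\lambda$ we have $w_{\lambda'}\le(\lambda'-\lambda)^{1-\nu}w_\lambda^\nu$. So (2.8) yields
$$
E(\lambda')\le CN(\lambda'-\lambda)^{1-\nu}E(\lambda)^{1+\eta/2}.
$$
Iterate along the levels $\lambda_i=M(1-2^{-i-1})$. Then $E(\lambda_i)\to0$, and so $w\le M$, provided $NM^{1-\nu}E(M/2)^{\eta/2}\le c$. By (2.9), this holds if
$$
N^{2+r\eta}\tau^{r\eta/2}\le cM^{p+r\eta}.
$$
Now $r\eta=pH/\kappa$, $\;2+r\eta=\alpha p/\kappa$ and $p+r\eta=pz/(2\kappa)$. The condition is thus $M\ge CN^{2\alpha/z}\tau^{H/z}$. The same argument applies to $-w$. ∎

**Lemma 2.5** (Compactness of differences). *Let $\mathcal C_M$ be the set of all differences $w$ on $[0,T]$, for all $n,\epsilon,\omega$, with $\|w(0)\|\le M$, $\|g\|_{\mathfrak h}\le M$ and $\Gamma(\psi)\le M$. Then $\mathcal C_M$ is precompact in $\mathbb X$.*

*Proof.* By Lemma 2.3(ii), $\mathcal C_M$ is bounded in $L^\infty(0,T;\mathbb H)\cap L^p(0,T;\mathbb V)$. So $(I-\Pi_N)w\to0$ in $\mathbb X$, uniformly on $\mathcal C_M$. By Hölder's inequality, $\int_s^tb_1(\psi)\,d\sigma\le C_M(t-s)^{2/p}$. The equation for $w$ and (2.7) then give
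$$|\langle w(t)-w(s),e_k\rangle|\le C_{M,k}(t-s)^{1/p}.$$
The Arzelà–Ascoli theorem completes the proof. ∎

### 2.4 Uniform estimates of the truncated solutions

We assume (1.3) for the rest of Section 2. Let $U(s,t)$ be the solution at time $t$ of the truncated equation started from $0$ at time $s$, with $f=0$. Put $v_n(t)=U(0,t)$. Constants remain independent of $n$ and $\epsilon\in(0,1]$.

**Lemma 2.6** (Pointwise bounds). *Let $a=\epsilon^{\alpha/z}(t-s)^{H/z}$. For all $\varphi\in\mathbb H$ with $\|\varphi\|_1\le1$ and all $m\in[1,\infty)$,*
$$
\mathbf E\exp\big(c|\langle U(s,t),\varphi\rangle/a|^{z/\alpha}\big)\le C,\qquad\|U(s,t)\|_{L^m(\Omega\times\mathbb T^d)}\le C_ma. \tag{2.10}
$$
*Moreover, $\big\|\sup_{t\le T}\|v_n(t)\|\big\|_{L^m(\Omega)}\le C_m\epsilon^{\alpha/z}$.*

*Proof.* The variable $X=\langle U(s,t),\varphi\rangle$ is odd in $\omega$, so $\mathbf P(X\le0)\ge\frac12$. By (2.5) and Lemma 2.4, a shift of norm at most $\rho$ changes $X$ by at most $Ca\rho^{2\alpha/z}$. Lemma 2.2 gives
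$$\mathbf P(|X|>Ca\rho^{2\alpha/z})\le2e^{-\rho^2/2},$$
which implies the first bound. For the second, take $\varphi$ to be a mollifier centered at $x$, integrate in $x$, and use Fatou's lemma.

Lemma 2.3(i) shows that $\|U(s,t)\|\le\|U(s,s')\|+\|U(s',t)\|$ for $s\le s'\le t$. Binary expansion of $t$ and continuity give
$$
\sup_{t\le T}\|v_n(t)\|\le\sum_{j\ge0}\max_{0\le i<2^j}\|U(iT2^{-j},(i+1)T2^{-j})\| .
$$
For $m\ge2$, the $j$-th term has $L^m(\Omega)$ norm at most $C_m\epsilon^{\alpha/z}2^{j/m-jH/z}$. This is summable for $m>z/H$. ∎

**Lemma 2.7** (Sharp increment bound). *Let $\gamma=2\alpha/(pz)$. For $t\le T$, $y\in\mathbb R^d$ and $\delta\in(0,1]$,*
$$
\|v_n(t,\cdot+y)-v_n(t)\|_{L^p(\Omega\times\mathbb T^d)}\le C\epsilon^\gamma(1\wedge|y|)^H, \tag{2.11}
$$
$$
\mathbf E\,b_\delta(v_n(t))\le C\delta^{2-z},\qquad\mathbf E\,\Gamma(v_n)\le C\epsilon^{p\gamma}. \tag{2.12}
$$

*Proof.* If $|y|>1$ or $|y|^z>t$, then (2.11) follows from (2.10). Assume otherwise.

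*Step 1: changing the starting time costs finite energy.* For $0\le s<s'\le t$, put
$$G(s,s')=\mathbf E\|U(s,t)-U(s',t)\|_{\mathbb V}^p.$$
The noise has stationary increments. Hence, for $0<h<t$, Lemma 2.3(ii) and (2.10) give
$$
\int_0^{t-h}G(s,s+h)\,ds=\mathbf E\int_h^t\|U(0,\sigma)-U(h,\sigma)\|_{\mathbb V}^p\,d\sigma\le C\,\mathbf E\|U(0,h)\|^2\le C\epsilon^{2\alpha/z}h^{2H/z}. \tag{2.13}
$$

*Step 2: random restarting times.* For $j\in\mathbb Z$, let
$$I_j=\Big[\frac t{1+2^{-j}},\frac t{1+2^{-j-1}}\Big),\qquad \tau_j=t2^{-|j|}.$$
These intervals tile $(0,t)$. Both the length of $I_j$ and its distance to $\{0,t\}$ are comparable to $\tau_j$. Choose $s_j$ uniformly in $I_j$, independently of each other and of $W$. By (2.13), the average of $G(s_j,s_{j+1})$ is at most
$$
C\epsilon^{2\alpha/z}\tau_j^{-2}\int_0^{C\tau_j}h^{2H/z}dh\le C\epsilon^{2\alpha/z}\tau_j^{-2\kappa/z}. \tag{2.14}
$$

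*Step 3: telescoping.* Choose $N\ge0$ with $\tau_N\asymp|y|^z$, and write
$$
v_n(t)=\big[U(0,t)-U(s_{-N},t)\big]+\sum_{j=-N}^{N-1}\big[U(s_j,t)-U(s_{j+1},t)\big]+U(s_N,t).
$$
Take $L^p$ norms in $(\omega,x)$ and in the times $s_j$. By Lemma 2.3(i), the first bracket is bounded in $L^p(\mathbb T^d)$ by $\|U(0,s_{-N})\|_p$. So by (2.10), the first and last terms have norm at most
$$C\epsilon^{\alpha/z}\tau_N^{H/z}\le C\epsilon^\gamma|y|^H.$$
By (2.14) and $\kappa>0$, the $y$-increment of the sum has norm at most
$$
C\epsilon^\gamma|y|^\alpha\sum_{|j|\le N}\tau_j^{-2\kappa/(pz)}\le C\epsilon^\gamma|y|^{\alpha-2\kappa/p}=C\epsilon^\gamma|y|^H .
$$
This proves (2.11).

Finally, for $\delta<1$, Hölder's and Minkowski's inequalities give
$$
\|b_\delta(v_n(t))\|_{L^{p/(p-2)}(\Omega)}\le C\epsilon^{\gamma(p-2)}\int_{|y|<\delta}|y|^{H(p-2)+2-d-\alpha p}dy\le C\epsilon^{\gamma(p-2)}\delta^{2-z}.
$$
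Here we used $z<2$. For $\delta=1$ the remaining part of $Z$ has finite measure, and (2.10) controls it. ∎

**Lemma 2.8** (Cancellation in the drift). *For $\varphi\in C^1$ and $\delta\in(0,1]$,*
$$
\mathbf E\sup_{0\le s<t\le T}\frac{|R_\delta(v_n,\varphi;s,t)|}{(t-s)^{1/(2p)}}\le C\|\varphi\|_{C^1}\delta^{1-z/2}.
$$

*Proof.* Fix $s<t$. The variable $X=R_\delta(v_n,\varphi;s,t)$ is odd in $\omega$. By (2.12), for $C$ large, the event
$$
G=\Big\{X\le0,\ \int_s^tb_\delta(v_n)\,d\sigma\le C\delta^{2-z}(t-s)\Big\}
$$
has probability at least $\frac14$. Let $\omega\in G$, $\rho\ge1$ and $\|u\|_{\mathfrak h}\le\rho$. By (2.5), (2.7) and $z>2\alpha$,
$$
X(\omega\oplus u)\le C\rho^2\|\varphi\|_{C^1}\delta^{1-z/2}(t-s)^{1/p}.
$$
Lemma 2.2 and symmetry give
$$\|X\|_{L^m(\Omega)}\le C_m\|\varphi\|_{C^1}\delta^{1-z/2}(t-s)^{1/p}\qquad\text{for every }m<\infty.$$
Kolmogorov's continuity theorem concludes the proof. ∎

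### 2.5 Compactness in probability

**Lemma 2.9.** *Let $X_n:\Omega\to\mathbb R$ be Borel functions with tight laws and $|X_n(\omega\oplus u)-X_n(\omega)|\le C\|u\|_{\mathfrak h}$. Suppose that for all $\eta,\rho>0$ there are a finite-dimensional subspace $E\subset\mathfrak h$ and Borel sets $G_n$ with $\mathbf P(G_n)\ge1-\eta$ such that*
$$
|X_n(\omega\oplus u)-X_n(\omega)|\le\eta\qquad\text{for }\omega\in G_n,\ u\perp E,\ \|u\|_{\mathfrak h}\le\rho .
$$
*Then $(X_n)$ is precompact for convergence in probability.*

*Proof.* Fix $\eta>0$ and $\rho\ge1$. Decompose $\omega=\omega'\oplus\xi$, where $\xi$ is standard Gaussian on $E$, and $\omega'$ is an independent Gaussian with Cameron–Martin space $E^\perp$.

Let $m_n(\xi)$ be the smallest median of $\omega'\mapsto X_n(\omega'\oplus\xi)$. The functions $m_n$ are uniformly Lipschitz on $E$, and $m_n(0)$ is bounded by tightness. By the Arzelà–Ascoli theorem, $(m_n(\xi))$ is precompact in probability.

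Outside a set of $\xi$ of probability at most $4\eta$, the $\xi$-section of $G_n$ has probability at least $\frac34$. Its intersections with $\{X_n\le m_n\}$ and $\{X_n\ge m_n\}$ then have probability at least $\frac14$. Applying Lemma 2.2 to $\omega'$ gives
$$
\mathbf P(|X_n-m_n(\xi)|>\eta)\le4\eta+2e^{-(\rho-1)^2/2}.
$$
Since $\eta$ and $\rho$ are arbitrary, $(X_n)$ is totally bounded in probability. ∎

The next lemma handles the distribution-dependent drift. We suppress the time argument of $F$.

**Lemma 2.10** (Stability). *Let $S$ satisfy (1.4), and let $g\in\mathfrak h$. Suppose that*
$$\psi=S(\psi_0,F(\psi,\mu)+g),\qquad\widetilde\chi=S(\psi_0,F(\chi,\nu)+g).$$
*Then*
$$
\|\psi(t)-\widetilde\chi(t)\|\le C\int_0^t\big(\|\widetilde\chi-\chi\|+d_2(\mu,\nu)\big)ds. \tag{2.15}
$$
*If $S,\psi,\chi$ are random, $\psi,\chi\in L^2(\Omega;\mathfrak h)$, $\mu=\mathcal L_\psi$ and $\nu=\mathcal L_\chi$, then*
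$$
\int_0^Td_2(\mu,\nu)\,dt+\|\psi-\chi\|_{L^2(\Omega;\mathbb X)}\le C\|\widetilde\chi-\chi\|_{L^2(\Omega;\mathbb X)}. \tag{2.16}
$$

*Proof.* Inequality (2.15) follows from (1.4), condition **B** and Gronwall's lemma. For (2.16), use $d_2(\mu_t,\nu_t)\le\|\psi(t)-\chi(t)\|_{L^2(\Omega;\mathbb H)}$, take $L^2(\Omega)$ norms in (2.15), and apply Gronwall's lemma again. ∎

### 2.6 Proof of Theorem 1.1

*Step 1: tightness.* By (2.4) and Lemma 2.8 with $\delta=1$, each sequence $\langle v_n,e_k\rangle$ is tight in $C[0,T]$. By Lemma 2.6 and (2.11), $(I-\Pi_N)v_n\to0$ in $L^2(\Omega;\mathbb X)$, uniformly in $n$. So $(v_n)$ is tight in $\mathbb X$.

Fix $(\psi_0,f)$. For large $M$, we have $S_n^\epsilon(\psi_0,f)-v_n\in\mathcal C_M$ on the event $\{\Gamma(v_n)\le M\}$. By (2.12) and Lemma 2.5, $S_n^\epsilon(\psi_0,f)$ is also tight.

*Step 2: compactness in probability.* We apply Lemma 2.9 to $X_n=\langle S_n^\epsilon(\psi_0,f)(t),e_k\rangle$. The Lipschitz bound follows from (2.5) and Lemma 2.3(i). Given $\eta$ and $\rho$, put $G_n=\{\Gamma(v_n)\le M\}$ with $M$ large. For $\omega\in G_n$ and $\|u\|_{\mathfrak h}\le\rho$, the function
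$$
w=S_n^\epsilon(\omega\oplus u;\psi_0,f)-S_n^\epsilon(\omega;\psi_0,f)
$$
belongs to $\mathcal C_M-\mathcal C_M$, as one sees by subtracting $v_n(\omega)$ from both terms. By monotonicity,
$$
\|w(t)\|^2\le2\sqrt\epsilon\,\big\langle u,\mathbf 1_{[0,t]}Q^{1/2}\Pi_nw\big\rangle_{\mathfrak h}.
$$
As $n$ and $w$ vary, the functions $\mathbf 1_{[0,t]}Q^{1/2}\Pi_nw$ stay in a compact subset of $\mathfrak h$. Choose a finite-dimensional $E$ within distance $\eta^2/(2\rho)$ of every point of that set. Then $\|w(t)\|\le\eta$ whenever $u\perp E$, as required.

*Step 3: the limit flow.* Choose a subsequence along which $X_n$ converges in probability for all $k$, all rational $t$, and all $(\psi_0,f)$ in a countable dense set containing $(0,0)$. Along it, every limit law of the tight pairs $(S_n^\epsilon(\psi_0,f),S_{n'}^\epsilon(\psi_0,f))$ is carried by the diagonal. Hence $S_n^\epsilon(\psi_0,f)$ converges in probability in $\mathbb X$, as in [12]. Along a further subsequence it converges almost surely. By Lemma 2.3(i), convergence then holds for all $(\psi_0,f)$ simultaneously.

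Let $\Omega_0$ be the set on which this convergence holds and $v=S^\epsilon(0,0)$ is bounded in $\mathbb H$. It has full measure by Lemma 2.6 and Fatou's lemma. By (2.5) and Lemma 2.3(i), it is invariant under all Cameron–Martin shifts, and
$$
S^\epsilon(\omega\oplus u;\psi_0,f)=S^\epsilon(\omega;\psi_0,f+\sqrt\epsilon\,Q^{1/2}u),\qquad\omega\in\Omega_0,\ u\in\mathfrak h. \tag{2.17}
$$
Off $\Omega_0$ we set $S^\epsilon=S^0$. Order preservation, (1.4), Lemma 2.3(ii), Lemma 2.6 for $s=0$, and (2.11) pass to the limit by weak lower semicontinuity and Fatou's lemma.

*Step 4: the equation.* Fix $\varphi\in C^1$ and $M>0$. If $\mathbf A$ is replaced by $\mathbf A^\delta$ in the weak form of (2.4), the error has absolute value $|R_\delta(S_n^\epsilon(\psi_0,f),\varphi;0,t)|$. By (2.7), for all $t\le T$, $\|\psi_0\|\le M$ and $\|f\|_{\mathfrak h}\le M$, this is at most
$$
Y_{n,\delta}=\sup_{t\le T}|R_\delta(v_n,\varphi;0,t)|+C_{M,\varphi}\Big(\int_0^Tb_\delta(v_n)\,dt+\delta^{2-2\alpha}\Big)^{1/2}.
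$$
Lemma 2.8 and (2.12) give $\mathbf EY_{n,\delta}\le C_{M,\varphi}\delta^{1-z/2}$.

By (2.10) and interpolation, we may pass to a further subsequence along which $v_n\to v$ almost surely in $L^p((0,T)\times\mathbb T^d)$. We may also assume that $\langle W_n,\varphi\rangle\to\langle W,\varphi\rangle$ uniformly on $[0,T]$. Then each $S_n^\epsilon(\psi_0,f)$ is bounded in $L^p$ and converges in $L^2$, hence converges in $L^{p-1}$. So the $\mathbf A^\delta$ term converges.

Consequently, simultaneously for all such $(\psi_0,f)$, the path $\psi=S^\epsilon(\psi_0,f)$ satisfies
$$
\sup_{t\le T}\Big|\langle\psi(t)-\psi_0,\varphi\rangle+\int_0^t\langle\mathbf A^\delta\psi-f,\varphi\rangle ds-\sqrt\epsilon\langle W(t),\varphi\rangle\Big|\le\liminf_nY_{n,\delta}. \tag{2.18}
$$
The right side has expectation at most $C_{M,\varphi}\delta^{1-z/2}$.

*Step 5: the McKean–Vlasov equation.* Consider the map
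$$\Lambda\psi=S^\epsilon(\psi_0,F(\psi,\mathcal L_\psi)).$$
Since $S^\epsilon$ is non-anticipating, $\Lambda$ preserves the progressively measurable elements of $L^2(\Omega;\mathfrak h)$. By (1.4),
$$
\mathbf E\|\Lambda\psi(t)-\Lambda\chi(t)\|^2\le4L^2T\int_0^t\mathbf E\|\psi-\chi\|^2ds .
$$
So a power of $\Lambda$ is a contraction, and there is a unique fixed point $\psi^\epsilon$. Since (2.18) holds simultaneously for all bounded forces, it applies to the random force $F(\psi^\epsilon,\mathcal L_{\psi^\epsilon})$. Thus $\psi^\epsilon$ solves (1.1).

Finally, $S_n^\epsilon(\psi_0,F(\psi^\epsilon,\mathcal L_{\psi^\epsilon}))\to\psi^\epsilon$ almost surely in $\mathbb X$. By Lemmas 2.3(i) and 2.6, the squared norms are uniformly integrable, so the convergence holds in $L^2(\Omega;\mathbb X)$. Applying (2.16) with $S=S_n^\epsilon$ and $\chi=\psi^\epsilon$ proves the last assertion. ∎

## 3 Exact roughness and optimality

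In this section $\epsilon$ is fixed, and constants may depend on it.

### 3.1 Lower bounds for the Fourier modes

The following lemma does not require (1.3).

**Lemma 3.1.** *There is $c_0>0$ with the following property. Let $|k|\le n$ and $0<\tau\le t\le T$, and put*
$$
\Theta_t=\int_{t-\tau}^t\int_Z|Dv_n|^{p-2}|De_k|^2d\mathfrak m\,d\sigma .
$$
*If $\mathbf E\Theta_t+\tau\langle k\rangle^{2\alpha}\le c_0$, then $\mathbf E\langle v_n(t),e_k\rangle^2\ge c\,q_k\tau$.*

*Proof.* Let $X=\langle v_n(t),e_k\rangle$ and $u=\tau^{-1/2}\mathbf 1_{[t-\tau,t]}e_k$, so that $\|u\|_{\mathfrak h}=1$. Apply (2.6) with $\delta=1$ to $v_n(\omega)$ and $v_n(\omega\oplus u)$ on $[t-\tau,t]$. Here $\mathcal E=(\epsilon q_k\tau)^{1/2}\le C\tau^{1/2}$ and $\|e_k\|_{\mathbb V}\le C\langle k\rangle^\alpha$. Therefore
$$
|X(\omega\oplus u)-X(\omega)-\mathcal E|\le C\mathcal E\big(\Theta_t+\tau\langle k\rangle^{2\alpha}\big)^{1/2}.
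$$
For small $c_0$, it follows that $\mathbf E|X(\omega\oplus u)-X(\omega)|\ge\mathcal E/2$. The Cameron–Martin density of the shift has second moment $e$. Hence the left side is at most $(1+e^{1/2})(\mathbf EX^2)^{1/2}$, which proves the lemma. ∎

### 3.2 Proof of Theorem 1.2

By (2.10), (2.11) and $0<z<2$,
$$
\mathbf E\Theta_t\le C\tau\Big(1+\int_{\mathbb R^d}(1\wedge|y|)^{H(p-2)}(1\wedge\langle k\rangle|y|)^2|y|^{-d-\alpha p}dy\Big)\le C\tau\langle k\rangle^z .
$$
Apply Lemma 3.1 with $\tau=t\wedge c\langle k\rangle^{-z}$, and let $n\to\infty$, using (2.10) for uniform integrability. This gives
$$
\mathbf E\langle v(t),e_k\rangle^2\ge c\,q_k\big(t\wedge\langle k\rangle^{-z}\big). \tag{3.1}
$$
Note that $q_k\langle k\rangle^{-z}\asymp\langle k\rangle^{-d-2H}$.

(i) The upper bound is (2.11). For the lower bound, use
$$
\|v(t,\cdot+y)-v(t)\|^2=4\sum_k\sin^2(\pi k\cdot y)\langle v(t),e_k\rangle^2 .
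$$
If $|y|\le ct^{1/z}$, at least $c|y|^{-d}$ frequencies satisfy $\frac14\le|k||y|\le\frac12$ and $|k\cdot y|\ge\frac12|k||y|$. All of them have $\langle k\rangle^{-z}\le t$. So (3.1) gives the lower bound for $m=2$, and hence for $m\ge2$. For $m<2$, interpolate $L^2$ between $L^m$ and $L^p$ and use the upper bound.

(ii) Summing (3.1) over $\langle k\rangle^{-z}\le t$ gives the first inequality. The second follows from (2.10) by mollification and Fatou's lemma.

Now consider a Fourier coefficient of $v(t)$, or a limit law of $t^{-H/z}v(t,x)$. It is symmetric and has positive variance, by (3.1) or by the first inequality and uniform integrability. It also has a finite exponential moment of order $z/\alpha>2$. No Gaussian law has all three properties.

(iii) Let $X=\|v\|_{L^p(0,T;\mathbb V)}$. By (2.17) and Lemma 2.3(ii),
$$X(\omega\oplus u)\le X(\omega)+C\|u\|_{\mathfrak h}^{2/p}.$$
If $X$ were finite with positive probability, (2.3) would give $\mathbf EX^p<\infty$. But by (i),
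$$
\mathbf E\|v(t)\|_{\mathbb V}^p\ge c\int_{|y|\le ct^{1/z}}|y|^{-d-2\kappa}dy=\infty .
$$
So $X=\infty$ almost surely. Every $S^\epsilon(\psi_0,f)$ differs from $v$ by an element of $L^p(0,T;\mathbb V)$, which proves (iii). ∎

### 3.3 Proof of Theorem 1.3

Suppose the conclusion fails. By Lemma 2.3(ii) and (2.3), along a subsequence,
$$
\mathbf E\int_0^T\|v_n\|_p^p\,dt\le C. \tag{3.2}
$$
We claim that for $|k|\le n$ and $\tau\le T/2$,
$$
\int_\tau^T\mathbf E\Theta_t\,dt+\tau\langle k\rangle^{2\alpha}\le C\tau\lambda_k,\qquad
\lambda_k=\begin{cases}n^z,&H<0,\\ \langle k\rangle^{\alpha p},&H=0,\ \alpha p<2.\end{cases}
$$

In the first case, Itô's formula gives $\mathbf E\int_0^T\|v_n\|_{\mathbb V}^p\,dt\le Cn^{2\kappa}$. Hölder's inequality gives
$$\Theta_t\le Cn^{2\alpha}\int_{t-\tau}^t\|v_n\|_{\mathbb V}^{p-2}\,d\sigma,$$
and the claim follows from (1.2). In the second case, it follows from (3.2) and
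$$\int_{\mathbb R^d}(1\wedge\langle k\rangle|y|)^2|y|^{-d-\alpha p}dy\le C\langle k\rangle^{\alpha p}.$$

Take $\tau=c/\lambda_k$ with $c$ small. By Chebyshev's inequality, Lemma 3.1 applies on a set of times of measure at least $T/4$. Hence
$$
\mathbf E\int_0^T\|v_n\|^2dt\ge c\sum_{|k|\le n}\frac{q_k}{\lambda_k}.
$$
The right side is of order $n^{-2H}$ in the first case and $\log n$ in the second. This contradicts (3.2). ∎

## 4 Uniform large deviations

Assume **A**, **B** and (1.3). For each $\epsilon$, the symbol $S^\epsilon$ now denotes either a limit flow or a truncated flow $S^\epsilon_{n(\epsilon)}$, where $n(\epsilon)\to\infty$. For a limit flow we put $n(\epsilon)=\infty$ and $\Pi_\infty=I$. For a truncated flow we put $\Omega_0=\Omega$.

### 4.1 Controlled equations and definitions

For $\psi_0\in\mathbb H$ and $u\in\mathfrak h$, define $\psi^0$ and $\psi_u$ by
$$
\psi^0=S^0\big(\psi_0,F(\psi^0,\delta_{\psi^0})\big),\qquad\psi_u=S^0\big(\psi_0,F(\psi_u,\delta_{\psi^0})+Q^{1/2}u\big). \tag{4.1}
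$$
Both are uniquely determined, by the contraction argument of Section 2.6. The rate function is
$$
\mathcal I_{\psi_0}(\chi)=\inf\big\{\tfrac12\|u\|_{\mathfrak h}^2:\psi_u=\chi\big\},\qquad\inf\emptyset=\infty. \tag{4.2}
$$
We denote its level sets by $I^s_{\psi_0}=\{\mathcal I_{\psi_0}\le s\}$.

**Definition 4.1** ([9, 10, 23]). The *Freidlin–Wentzell uniform LDP* holds over $\mathcal D\subset\mathbb H$ if, for all $\delta,s_0>0$,
$$
\liminf_{\epsilon\to0}\inf_{\psi_0\in\mathcal D}\inf_{\chi\in I^{s_0}_{\psi_0}}\big(\epsilon\ln\mathbf P(\|\psi^\epsilon-\chi\|_{\mathbb X}<\delta)+\mathcal I_{\psi_0}(\chi)\big)\ge0,
$$
$$
\limsup_{\epsilon\to0}\sup_{\psi_0\in\mathcal D}\sup_{0\le s\le s_0}\big(\epsilon\ln\mathbf P(\operatorname{dist}(\psi^\epsilon,I^s_{\psi_0})\ge\delta)+s\big)\le0 .
$$
The *Dembo–Zeitouni uniform LDP* holds over $\mathcal D$ if, for all open $O\subset\mathbb X$ and closed $O'\subset\mathbb X$,
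$$
\liminf_{\epsilon\to0}\inf_{\psi_0\in\mathcal D}\epsilon\ln\mathbf P(\psi^\epsilon\in O)\ge-\sup_{\psi_0\in\mathcal D}\inf_O\mathcal I_{\psi_0},
$$
$$
\limsup_{\epsilon\to0}\sup_{\psi_0\in\mathcal D}\epsilon\ln\mathbf P(\psi^\epsilon\in O')\le-\inf_{\psi_0\in\mathcal D}\inf_{O'}\mathcal I_{\psi_0}.
$$

By Salins [23, Theorem 2.7], the two notions are equivalent if $\mathcal D$ is a compact metric space, the rate functions are good, and each map $\psi_0\mapsto I^s_{\psi_0}$ is continuous in the Hausdorff metric.

### 4.2 Weak-to-strong continuity

Put
$$\mathcal M(v)=\sup_{t\le T}\|v(t)\|+\|v\|_{L^p((0,T)\times\mathbb T^d)}+\Gamma(v).$$

**Lemma 4.2.** *Let $S_j=S^{\epsilon_j}_{n_j}(\omega_j;\cdot,\cdot)$, with $\epsilon_j\in[0,1]$ and arbitrary $n_j,\omega_j$. Suppose that $v_j=S_j(0,0)$ satisfies $\mathcal M(v_j)\to0$. If $\psi_{0,j}\rightharpoonup\psi_0$ in $\mathbb H$ and $f_j\rightharpoonup f$ in $\mathfrak h$, then*
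$$S_j(\psi_{0,j},f_j)\to S^0(\psi_0,f)\quad\text{in }\mathbb X.$$

*Proof.* Let $w_j=S_j(\psi_{0,j},f_j)-v_j$. By Lemmas 2.3 and 2.5, every subsequence has a further subsequence converging in $\mathbb X$ to some $w\in L^\infty(0,T;\mathbb H)\cap L^p(0,T;\mathbb V)$. The convergence also holds in $L^{p-1}((0,T)\times\mathbb T^d)$. For $\varphi\in C^1$,
$$
\langle w_j(t)-\psi_{0,j},\varphi\rangle+\int_0^t\langle\mathbf A(v_j+w_j)-\mathbf Av_j,\varphi\rangle ds=\int_0^t\langle f_j,\varphi\rangle ds .
$$
The contribution of $Z\setminus Z_\delta$ to the drift converges to $\int_0^t\langle\mathbf A^\delta w,\varphi\rangle ds$. By (2.7) and $\Gamma(v_j)\to0$, the upper limit of the contribution of $Z_\delta$ is at most $C\delta^{1-\alpha}$ in absolute value.

Letting $\delta\to0$ shows that $w\in L^p(0,T;\mathbb V)$ is a weak solution of $\partial_tw+\mathbf Aw=f$ with $w(0)=\psi_0$. By uniqueness, $w=S^0(\psi_0,f)$. Since $v_j\to0$ in $\mathbb X$, the lemma follows. ∎

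**Corollary 4.3.** *The map $(\psi_0,u)\mapsto\psi_u$ is sequentially continuous from the weak topology of $\mathbb H\times\mathfrak h$ to $\mathbb X$. The infimum in (4.2) is attained when finite, and $I^s_{\psi_0}=\{\psi_u:\|u\|_{\mathfrak h}^2\le2s\}$ is compact.*

*Proof.* Let $(\psi_{0,j},u_j)\rightharpoonup(\psi_0,u)$. Lemma 4.2 with $\epsilon_j=0$ gives
$$S^0(\psi_{0,j},F(\psi^0,\delta_{\psi^0}))\to\psi^0.$$
By (2.16), the corresponding uncontrolled solutions satisfy $\psi^0_j\to\psi^0$ in $\mathbb X$. Lemma 4.2 also gives
$$S^0(\psi_{0,j},F(\psi_u,\delta_{\psi^0})+Q^{1/2}u_j)\to\psi_u.$$
Now (2.15) yields the continuity. The remaining assertions follow from the weak compactness of balls in $\mathfrak h$. ∎

### 4.3 Uniform convergence of the shifted solutions

Let $\mu^\epsilon=\mathcal L_{\psi^\epsilon}$. For every $\omega\in\Omega_0$, we take $\psi^\epsilon(\omega)$ to be the unique solution of
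$$\psi=S^\epsilon(\omega;\psi_0,F(\psi,\mu^\epsilon)).$$
This is a version of the process constructed in Theorem 1.1.

**Lemma 4.4.** *For $N,\delta>0$ there are Borel sets $G_\epsilon\subset\Omega_0$ with $\mathbf P(G_\epsilon)\to1$ such that, for all small $\epsilon$,*
$$
\|\psi^\epsilon(\omega\oplus u/\sqrt\epsilon)-\psi_u\|_{\mathbb X}<\delta\qquad\text{whenever }\omega\in G_\epsilon,\ \|\psi_0\|\le N,\ \|u\|_{\mathfrak h}\le N .
$$

*Proof.* *Step 1: convergence of the flows.* For $M>0$, put
$$
\Delta_\epsilon=\sup\big\{\|S^\epsilon(\psi_0,f)-S^0(\psi_0,f)\|_{\mathbb X}:\|\psi_0\|\le M,\ \|f\|_{\mathfrak h}\le M\big\}.
$$
Define $\Delta_{\epsilon,n}$ in the same way with $S_n^\epsilon$. By weak compactness and Lemma 4.2, for every $\eta>0$ there is $\eta'>0$, independent of $n,\epsilon,\omega$, such that
$$\mathcal M(v_n)\le\eta'\quad\Longrightarrow\quad\Delta_{\epsilon,n}\le\eta.$$
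Lemmas 2.6 and 2.7 give $\sup_n\mathbf E\mathcal M(v_n)\to0$ as $\epsilon\to0$. Also $\Delta_{\epsilon,n}\le C_M+C\sup_t\|v_n(t)\|$, which is bounded in $L^4(\Omega)$. Hence $\sup_n\mathbf E\Delta_{\epsilon,n}^2\to0$. By Fatou's lemma, $\mathbf E\Delta_\epsilon^2\to0$ for limit flows as well.

*Step 2: convergence of the laws.* Choose $M\ge N$ so large that the forces in (4.1) have norm at most $M$ whenever $\|\psi_0\|\le N$ and $\|u\|_{\mathfrak h}\le N$. Applying (2.16) with $\chi=\psi^0$ gives, uniformly in these $\psi_0$,
$$
\int_0^Td_2(\mu^\epsilon,\delta_{\psi^0})\,dt\le C\|\Delta_\epsilon\|_{L^2(\Omega)}.
$$

*Step 3: the shift.* Put $u'=\Pi_{n(\epsilon)}u$. By (2.5) or (2.17), the path $\psi=\psi^\epsilon(\omega\oplus u/\sqrt\epsilon)$ satisfies
$$\psi=S^\epsilon(\omega;\psi_0,F(\psi,\mu^\epsilon)+Q^{1/2}u').$$
Applying (2.15) with $\chi=\psi_{u'}$ gives
$$
\|\psi-\psi_{u'}\|_{\mathbb X}\le C\big(\Delta_\epsilon(\omega)+\|\Delta_\epsilon\|_{L^2(\Omega)}\big).
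$$
If $u_j\rightharpoonup u$ and $n_j\to\infty$, then $\Pi_{n_j}u_j\rightharpoonup u$. So by Corollary 4.3, $\|\psi_{u'}-\psi_u\|_{\mathbb X}\to0$ uniformly over the two balls. It remains to take $G_\epsilon=\Omega_0\cap\{C\Delta_\epsilon\le\delta/2\}$. ∎

### 4.4 Freidlin–Wentzell uniform LDP

*Proof of Theorem 1.4.* The rate function is good by Corollary 4.3. Fix $\delta,s_0>0$, and take $N\ge\sqrt{2s_0}$ with $\mathcal D$ contained in the ball of radius $N$. Let $\epsilon$ be small enough that Lemma 4.4 applies and $\mathbf P(G_\epsilon)\ge\frac34$.

*Upper bound.* For $s\le s_0$, the event $\{\operatorname{dist}(\psi^\epsilon,I^s_{\psi_0})\ge\delta\}$ is disjoint from $G_\epsilon+\mathcal B_{\sqrt{2s/\epsilon}}$. By Lemma 2.2, its probability is at most $e^{-s/\epsilon}$.

*Lower bound.* Let $\chi\in I^{s_0}_{\psi_0}$, and write $\chi=\psi_u$ with $\frac12\|u\|_{\mathfrak h}^2=\mathcal I_{\psi_0}(\chi)$. Let $\xi_u$ be the Wiener integral of $u$. The Cameron–Martin formula gives
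$$
\mathbf P(\|\psi^\epsilon-\chi\|_{\mathbb X}<\delta)\ge\mathbf P(G_\epsilon\oplus u/\sqrt\epsilon)=\mathbf E\Big[\mathbf 1_{G_\epsilon}e^{-\xi_u/\sqrt\epsilon-\|u\|^2_{\mathfrak h}/(2\epsilon)}\Big]\ge\tfrac14e^{-\mathcal I_{\psi_0}(\chi)/\epsilon},
$$
because $\mathbf P(G_\epsilon\cap\{\xi_u\le0\})\ge\frac14$.

Both bounds are uniform in $\psi_0$, $s$ and $\chi$. ∎

### 4.5 Dembo–Zeitouni uniform LDP

*Proof of Theorem 1.5.* A weakly compact set $\mathcal D\subset\mathbb H$ is bounded, and it is a compact metric space in the weak topology. By Corollary 4.3, the map $(\psi_0,u)\mapsto\psi_u$ is uniformly continuous on the weakly compact set
$$\mathcal D\times\{\|u\|_{\mathfrak h}^2\le2s\}.$$
Hence $\psi_0\mapsto I^s_{\psi_0}$ is continuous in the Hausdorff metric. Theorem 1.4 and Salins' equivalence theorem complete the proof. ∎
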